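\documentclass[a4paper,11pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath,a4wide}
\usepackage[british]{babel}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\def\R{\mathbb{R}}
\def\S{\mathbb{S}}
\def\Vol{{\rm Vol}\,}
\def\H{{\rm H}}
\def\B{{\rm B}}
\def\Bo{\mathring{\rm B}}
\def\Id{{\rm Id}}
\def\dev{{\rm dev}}
\def\eps{\varepsilon}
\def\leq{\leqslant}
\def\geq{\geqslant}
\newcommand{\step}[1]{\medskip\noindent\underline{#1}\par\nobreak\smallskip}

\begin{document}
\title[Nearly umbilical hypersurfaces]{Rigidity and metric shape of nearly umbilical hypersurfaces below the critical exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that for $1<p<n$ bubbling is the only obstruction to the $L^p$ De Lellis--M\"uller estimate for closed hypersurfaces of $\R^{n+1}$. The estimate holds when the total curvature of the elliptic points stays below that of two spheres. For $p\geq2$ it holds bubble by bubble, with no assumption at all. Closeness in Hausdorff distance follows exactly when $p\geq n-1$.
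\end{abstract}

\maketitle

\section{Introduction}

In what follows, a hypersurface is a smooth, closed, connected, embedded hypersurface $M$ of $\R^{n+1}$, with $n\geq2$. We write $\nu$ for a unit normal, $\B=d\nu$ for the second fundamental form, $\H=\frac1n{\rm tr}\,\B$ and $\Bo=\B-\H\,\Id$. The volume of $M$ is $v_M$, the least radius of a ball containing $M$ is $r_M$, and $\|w\|_p^p=\int_M|w|^p$. We set $\sigma_n=\Vol\S^n$, and $d_H$ is the Hausdorff distance.

Only round spheres satisfy $\Bo=0$. De Lellis and M\"uller \cite{DM1} proved the quantitative form
\begin{equation}\label{DLM}
\inf_{\lambda\in\R}\|\B-\lambda\,\Id\|_p\leq C\|\Bo\|_p
\end{equation}
of this fact for $n=p=2$. For $p<n$, Inequality \eqref{DLM} cannot hold in general, because a neck of size $\eps$ between two spheres adds only $O(\eps^{n-p})$ to $\int|\Bo|^p$. To our knowledge, the results available in this range exclude such bubbling by a pointwise condition, usually convexity (see the introduction of \cite{DG2}). They leave open whether anything other than bubbling can go wrong. Our aim is to answer this question, with estimates of optimal order.

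\subsection{One sphere vs two spheres}

Let $M^+$ be the set of points where $\B$ is definite, and
$$K^+(M)=\frac1{\sigma_n}\int_{M^+}|\det\B|.$$
This number is scale invariant and $1\leq K^+(M)\leq\sigma_n^{-1}\int_M|\H|^n$. It equals $1$ for convex hypersurfaces, and also for tight surfaces of any genus. Our first result says that \eqref{DLM} holds as long as $K^+$ leaves no room for a second sphere.

\begin{theorem}\label{One}
Let $1<p<n$ and $\delta>0$. Any hypersurface with $K^+(M)\leq2-\delta$ satisfies
$$\inf_{\lambda\in\R}\|\B-\lambda\,\Id\|_p\leq C(n,p,\delta)\|\Bo\|_p.$$
\end{theorem}

Even when $\|\Bo\|_p$ is small, such a hypersurface need not be a graph over a sphere. Its metric shape depends on the position of $p$ with respect to $n-1$.

\begin{theorem}\label{Haus}
Let $n-1\leq p<n$, $p>1$ and $\delta>0$. If $K^+(M)\leq2-\delta$, $v_M=\sigma_n$ and $\|\Bo\|_p\leq1$, then there is a round sphere $S$ such that $d_H(M,S)\leq C(n,p,\delta)\|\Bo\|_p$.
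\end{theorem}

Ellipsoids show that both rates are optimal. The thresholds $2$ and $n-1$ are optimal too.

\begin{theorem}\label{Ex}
There are two sequences of hypersurfaces of volume $\sigma_n$ with the following properties.

1) Along the first, $K^+=2$ and $\|\Bo\|_p\to0$ for every $p\in[1,n)$, but $\inf_\lambda\|\B-\lambda\,\Id\|_1$ stays away from $0$ and the Hausdorff limit is the union of two tangent spheres.

2) Along the second, $K^+=\frac32$ and $\|\Bo\|_p\to0$ for every $p\in[1,n-1)$, but the Hausdorff limit is the union of a sphere and a segment.
\end{theorem}

\subsection{Hypersurfaces with arbitrarily many bubbles}

We now drop the bound on $K^+$. For $\lambda\neq0$, the oriented sphere $S=(\lambda,c)$ has centre $c$, radius $1/|\lambda|$ and unit normal $\lambda(y-c)$. The deviation of $M$ from $S$ at a point $y\in M$ is
$$\dev(y,S)=|\lambda|^{-1}|\B(y)-\lambda\,\Id|+|\nu(y)-\lambda(y-c)|.$$
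We say that a Borel set $U\subset M$ \emph{$\delta$-covers} $S$ if $\Vol(U\cap D)\geq(1-\delta)\Vol(S\cap D)$ for every closed ball $D$ centred on $S$ of radius at least $\delta/|\lambda|$. If moreover $\dev(\cdot,S)\leq\delta$ on $U$, we call $U$ a \emph{$\delta$-bubble} modelled on $S$. A bubble may have several sheets. It satisfies $d_H(U,S)\leq\delta/|\lambda|$ and contributes at least $(1-\delta)^{n+1}$ to $K^+(M)$.

\begin{theorem}\label{Many}
Let $2\leq p<n$ and $0<\delta\leq\frac12$. Any hypersurface has a finite Borel partition $\Omega_0,\dots,\Omega_N$ (with $N\geq0$) such that, for $j\geq1$, $\Omega_j$ is a $\delta$-bubble modelled on a sphere $S_j=(\lambda_j,c_j)$, and
$$\int_{\Omega_0}\bigl(|\B|^p+r_M^{-p}\bigr)+\sum_{j=1}^N\int_{\Omega_j}\Bigl(|\B-\lambda_j\Id|^p+|\lambda_j|^p|\nu-\lambda_j(y-c_j)|^p\Bigr)\leq C(n,p,\delta)\int_M|\Bo|^p.$$
\end{theorem}

There is no smallness assumption, and the constant does not depend on the number, the sizes or the positions of the bubbles. The case $p=2$ extends the $L^2$ estimate of De Lellis and M\"uller to every dimension $n\geq3$. We do not know whether Theorem \ref{Many} holds for $1<p<2$. For $p=n-1$ it determines the metric shape of $M$.

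\begin{corollary}\label{ManyHaus}
Let $n\geq3$ and $0<\delta\leq\frac12$. There is $\eps(n,\delta)>0$ such that, if $\int_M|\Bo|^{n-1}\leq\eps\,r_M$, then the spheres given by Theorem \ref{Many} for $p=n-1$ satisfy $d_H(M,\cup_jS_j)\leq3\delta\,r_M$.
\end{corollary}

For convex hypersurfaces and any $p>1$, estimates like those of Theorems \ref{One} and \ref{Haus} are due to Perez \cite{Pe} and Gioffr\`e \cite{Gi}, and in the anisotropic case to De Rosa and Gioffr\`e \cite{DG1}. Cheng and Zhou \cite{CZ} treat $p=2$ under a lower bound on the Ricci curvature. Without convexity, the case $n=p=2$ is studied in \cite{DM1,DM2,LS}, and the case $p>n$, under a bound on $\|\B\|_p$, in \cite{Pe,RS,DG2}. These proofs use graphs, conformal parametrizations or Sobolev inequalities with uniform constants, and none of these is available when $p<n$. Bubbling examples appear in \cite{DM1,Pe,DG1}, and thin tubes in \cite{AG}. Theorem \ref{Ex} only adds the value of $K^+$ to these constructions.

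Our scheme of proof comes from the work of Aubry and Grosjean \cite{AG} on almost extremal hypersurfaces for the Reilly inequality. They split a hypersurface into a part of almost full volume and a remainder. No regularity is proved on the remainder. It is controlled by a curvature integral, through an alternative of Topping \cite{Top} and a covering argument, and this takes them below the exponent $n$ at which Moser iteration stops. We prove an alternative of the same kind with $\Bo$ in place of $\H$ (Lemma \ref{decomp}). It controls the thin part of $M$ by $\int|\Bo|^p$, and leaves a thick part on which Calder\'on--Zygmund theory can be run. In Theorem \ref{Many}, the splitting is made on plane sections of $M$, whose dimension is low enough for \cite{DM1,DG2} to apply. Both Hausdorff estimates then rest on the decomposition lemma of \cite{AG}.

\medskip
Section \ref{limits} collects the tools we quote and describes the weak limits of nearly umbilical hypersurfaces. Theorem \ref{One} is proved in Section \ref{sone} and Theorem \ref{Haus} in Section \ref{shaus}. Section \ref{smany} contains the proofs of Theorem \ref{Many} and of its corollary, and Section \ref{sex} the examples. The letters $C$ and $c$ stand for positive constants which may vary from one occurrence to the next. They depend only on $n$, $p$ and $\delta$ unless another dependence is displayed.

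\section{Some facts on nearly umbilical hypersurfaces}\label{limits}

On $M^+$, let $f=|\det\B|^{1/n}$ and let $\kappa_{\min}$ be the least absolute value of the principal curvatures. We set $f=\kappa_{\min}=0$ elsewhere, so that $\int_Mf^n=\sigma_nK^+(M)$. Each principal curvature is within $|\Bo|$ of $\H$, and outside $M^+$ one of them has non-positive product with $\H$. Hence
\begin{equation}\label{point}
|\H|\leq\kappa_{\min}+|\Bo|\leq f+|\Bo|.
\end{equation}
We will use the Michael--Simon inequality $\|w\|_{\frac n{n-1}}\leq C(n)\int_M(|dw|+|\H w|)$ \cite{MS}, Topping's inequality ${\rm Diam}\,M\leq C(n)\int_M|\H|^{n-1}$ \cite{Top}, and the following refinement of the latter.

\begin{lemma}[{\cite[Lemma 4.1]{AG}}]\label{trees}
Let $A\subset M$ be closed and non-empty. There is a finite union $T$ of geodesic trees, each meeting $A$, of total length at most $C(n)\int_{M\setminus A}|\H|^{n-1}$, such that $d_H(A\cup T,M)\leq C(n)\Vol(M\setminus A)^{1/n}$. In particular,
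$$d_H(A,M)\leq C(n)\Bigl(\Vol(M\setminus A)^{1/n}+\int_{M\setminus A}|\H|^{n-1}\Bigr).$$
\end{lemma}

The varifold of $M$ is the measure $\phi\mapsto\frac12\int_M\bigl(\phi(x,\nu)+\phi(x,-\nu)\bigr)$ on $\R^{n+1}\times\S^n$. Unless the Hausdorff distance is mentioned, convergence of hypersurfaces means weak convergence of these measures. By Allard's compactness theorem \cite{All}, integral varifolds with locally bounded mass and first variation subconverge to an integral varifold with locally bounded first variation. By Menne's theorem \cite{Me}, such a varifold is carried by countably many hypersurfaces of class $C^2$ (not closed in general).

\begin{lemma}\label{Liouville}
Let $(M_i)$ be a sequence with $K^+(M_i)\leq2$. Assume that, for every ball $D$, $\Vol(M_i\cap D)$ is bounded and $\int_{M_i\cap D}|\Bo|\to0$. Then a subsequence converges to a countable, possibly empty, sum of round spheres and hyperplanes, with repetitions allowed. For every open set $O$, we have
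\begin{equation}\label{lsc}
\liminf_i\int_{M_i\cap O}f^n\geq\sum_Sr_S^{-n}\Vol(S\cap O),
\end{equation}
where the sum runs over these spheres.
\end{lemma}

\begin{proof}
Let $V_i$ be the varifold of $M_i$ and $h_i(x,\pm\nu)=\pm\H(x)$. By \eqref{point}, $h_i$ is the sum of a term bounded by $f$ and a term bounded by $|\Bo|$. So, up to a subsequence, $V_i$ converges to an integral varifold $V$, and $h_iV_i\to hV$ with $\int_{O\times\S^n}|h|^ndV\leq\liminf\int_{M_i\cap O}f^n$.

For a skew-symmetric matrix $J$, the field $J\nu$ is tangent to $M_i$, and it is divergence free since $\B$ is symmetric. We integrate the derivative of $\phi(x,\pm\nu)$ along $\pm J\nu$ and pass to the limit. With $\xi_J(x,\nu)=(J\nu,hJ\nu)$, we get
\begin{equation}\label{div}
\int d\phi(\xi_J)\,dV=0\qquad\mbox{for all }\phi\in C^1_c(\R^{2n+2}).
\end{equation}
By Menne's theorem, $V$ is an $n$-rectifiable measure carried by countably many $C^1$ submanifolds $N_l$, namely the unit normal bundles of $C^2$ hypersurfaces. Blow up \eqref{div} at a Lebesgue point of $h$ where $V$ has a tangent plane. This shows that $\xi_J$ lies in that plane. As $J$ is arbitrary, we get $TN_l=\{(w,hw):w\perp\nu\}$ at $V$-almost every point of $N_l$.

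Now let $J$ generate the rotations of a $2$-plane $\Pi$. Let $\pi$ be the orthogonal projection on $\Pi^\perp$, let $\Phi(x,\nu)=(\pi x,\pi\nu)$, and let $V'$ be the restriction of $V$ to $\{J\nu\neq0\}$. On this set $\pi x$ is a submersion of $N_l$, and $V'$-almost everywhere
\begin{equation}\label{slope}
d\Phi(TN_l)=\{(w,hw):w\in\Pi^\perp\}.
\end{equation}
We claim that $h$ is $V'$-almost everywhere a function of $\Phi$. Disintegrate $V'=\int V_z\,dm(z)$ along $\Phi$. Since $d\Phi(\xi_J)=0$, testing \eqref{div} with products $\phi\cdot(\psi\circ\Phi)$ shows that $\xi_JV_z$ is divergence free for $m$-almost every $z$. Such a measure vanishes on sets of zero length \cite[4.1.21]{Fe}. So $\Phi^{-1}(z)\cap\bigcup_lN_l$ has positive length.

We continue as in \cite[3.2.31]{Fe}. Cover the sets $N_l\cap\{J\nu\neq0\}$ by countably many product charts $(y,s)$, with $y=\pi x$ and $s\in(0,1)$. For $m$-almost every $z=(y,w)$, the set $\{s:\Phi(y,s)=z\}$ has positive measure in one of these charts. Almost every sequence $(s_j)$ of $(0,1)$ meets this set. By Fubini's theorem, one sequence does so for $m$-almost every $z$. Hence $m$ is carried by countably many $C^1$ graphs $R=\{\Phi(\cdot,s_j)\}$ of dimension $n-1$. At a density point of $\Phi^{-1}(R)$ in $N_l$, we have $d\Phi(TN_l)=T_\Phi R$. By \eqref{slope}, the claim follows.

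Thus \eqref{div} remains true with $V$ replaced by $\psi(h)V$, for any bounded Borel function $\psi$. By linearity this holds for all $J$. So if we disintegrate $V$ along $h$, almost every component $V^t$ is invariant under the flows of the smooth fields $(J\nu,tJ\nu)$. For $t\neq0$ these flows fix $x-\nu/t$ and generate all the rotations of $\nu$. For $t=0$ they are the translations of $x$ along $\nu^\perp$. Hence $V$ is a superposition of uniform measures on hyperplanes and on spheres of radius $1/|h|$. Two distinct such sets meet in a null set, and $V$ is integral. So only countably many of them occur, with integer weights. This also gives \eqref{lsc}.
\end{proof}

\begin{lemma}\label{top}
If $v_{M_i}=\sigma_n$, $K^+(M_i)\leq2-\delta$ and $\|\Bo\|_1\to0$, then, up to translations and a subsequence, $M_i$ converges to $\S^n$ with multiplicity one.
\end{lemma}

\begin{proof}
By \eqref{point}, $\|\H\|_1\leq C$. Tile $\R^{n+1}$ by unit cubes $Q$. The Michael--Simon inequality applied to cut-off functions gives $\sum_Q\Vol(M_i\cap Q)^{\frac{n-1}n}\leq C$. So any family of cubes which carries a volume $a$ contains a cube which carries at least $(a/C)^n$. If $a$ stays away from $0$, a limit centred at such cubes has finite non-zero mass. By Lemma \ref{Liouville}, it is a non-empty sum of spheres. By \eqref{lsc}, two spheres cannot occur, either in one limit or in two limits whose centres move apart. So there is a single sphere, and no volume escapes to infinity.
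\end{proof}

\section{Proof of Theorem \ref{One}}\label{sone}

Let $D(x,r)$ be the closed Euclidean ball and $M(x,r)=M\cap D(x,r)$. We set $\theta(x,r)=\Vol M(x,r)/\omega_nr^n$, where $\omega_n$ is the volume of the unit $n$-ball. We write $y=(y',y_{n+1})$ and $Z=\{|y'|<2,\ |y_{n+1}|<2\}$.

\subsection{Decomposition lemma}

We say that $M$ is \emph{$\eta$-flat} at $(x,r)$ if, after a similarity which maps $D(x,r)$ to $D(0,1)$, there is a Borel set $\Gamma\subset M\cap Z$ such that:
\begin{itemize}
\item $|y_{n+1}|\leq\eta$ and $\nu_{n+1}\geq1-\eta$ on $\Gamma$;
\item a vertical line which meets $\Gamma$ meets $M\cap Z$ only once;
\item $\Vol(M\cap Z\setminus\Gamma)\leq\eta$, and the projection of $\Gamma$ covers $\{|y'|<2\}$ up to a set of measure at most $\eta$.
\end{itemize}
We always take $\eta<\frac12$ small enough for this to imply $\theta(x,r)\geq\frac34$.

Fix a cut-off function $\chi(y_{n+1})\in[0,1]$, equal to $1$ on $[-1,1]$ and supported in $[-\frac32,\frac32]$. For a function $w$ on $M$, let $\tilde w(y')$ be the sum of ${\rm sign}(\nu_{n+1})\chi w$ over the points of $M$ above $y'$. For a suitable orientation, the area formula gives
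\begin{equation}\label{push}
\int\tilde w\,\psi\,dy'=\int_Mw\chi\,\psi(y')\,\nu_{n+1}=\int_Mw\chi\,\psi(y')\,dy_1\wedge\dots\wedge dy_n.
\end{equation}
By Stokes' formula, the total variation of $\tilde w$ on $\{|y'|<2\}$ is at most $C\int_{M\cap Z}|d(\chi w)|$.

\begin{lemma}\label{flat}
Assume that $M_i$ converges to $\{y_{n+1}=0\}$ with multiplicity one and that $\int_{M_i\cap Z}|\B|$ is bounded. Then, for any $\eta$, $M_i$ is $\eta$-flat at $(0,1)$ for $i$ large.
\end{lemma}

\begin{proof}
For $w=\nu_{n+1}$, the functions $\tilde w$ are bounded in $BV$ and converge weakly to $1$ by \eqref{push}. So they converge to $1$ in $L^1$. Let $N_i(y')$ be the number of points of $M_i\cap Z$ above $y'$. Since $\int|N_i-\tilde w|\leq\int_{M_i\cap Z}(1-\chi|\nu_{n+1}|)\to0$, we get $N_i\to1$ in $L^1$.

For $w=1$, it follows that $|\tilde w|\to1$ in measure, and the total variation of $\tilde w$ tends to $0$. So, up to reflections, $\tilde w\to1$ in $L^1$. Let $\Gamma$ be the set of all points of $M_i\cap Z$ which satisfy the first two conditions of the definition. By the above, $\Vol(M_i\cap Z\setminus\Gamma)\to0$. The projection of $\Gamma$ has measure $\int_\Gamma\nu_{n+1}$, which tends to $2^n\omega_n$.
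\end{proof}

Given $\eps>0$, we define the stopping radius of $x\in M$ and the thick part of $M$ by
$$\rho(x)=\sup\Bigl\{r\geq0:\int_{M(x,r)}|\Bo|\geq\eps\,r^{n-1}\Bigr\},\qquad G=\{\rho=0\}.$$
The supremum is attained, and $\rho\leq\eps$ when $\|\Bo\|_1\leq\eps^n$.

\begin{lemma}\label{decomp}
Given $\delta$ and $\eta$, there is $\eps\in(0,1)$ such that any hypersurface with $v_M=\sigma_n$, $K^+(M)\leq2-\delta$ and $\|\Bo\|_1\leq\eps^n$ satisfies:
\begin{itemize}
\item[(i)] $\theta(x,r)\leq C(n)$ for all $x\in M$ and all positive $r\geq\rho(x)$;
\item[(ii)] $M$ is $\eta$-flat at $(x,r)$ for all $x\in G$ and $r\leq\eps$;
\item[(iii)] $\int_{M\setminus G}(1+|\B|^p)\leq C(n,p,\eps)\int_M|\Bo|^p$ for all $p\in[1,n)$.
\end{itemize}
\end{lemma}

\begin{proof}
Assume that (i) or (ii) fails at points $x_i\in M_i$, for a sequence $\eps_i\to0$. By Lemma \ref{top}, we can assume that $M_i\to\S^n$. Fix $r_*(n)$ such that the ratio $\theta$ of $\S^n$ is at most $\frac54$ for all centres in $\R^{n+1}$ and all radii $r\leq r_*$.

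We start with an observation. Let $r_i\to0$ be positive, with $r_i\geq\rho(x_i)$ and $\theta(x_i,\cdot)\leq\frac32$ on $(r_i,r_*]$. \emph{Then $(M_i-x_i)/r_i$ subconverges either to $0$ or to a hyperplane of multiplicity one.} Indeed, after rescaling, the integral of $|\Bo|$ on $D(0,R)$ is at most $\eps_iR^{n-1}$ for $R>1$, so Lemma \ref{Liouville} applies. By \eqref{lsc} for the sequence $(M_i)$ itself, we have $\liminf\int_{M_i\setminus D(x_i,Rr_i)}f^n\geq\sigma_n$ for every $R$. A sphere in the rescaled limit would add another $\sigma_n$, which is excluded. Two hyperplanes are excluded by the bound $\frac32$.

For (i), it is enough to show that $\theta(x_i,r)<\frac32$ for all positive $r\in[\rho(x_i),r_*]$ and $i$ large. Otherwise, let $r_i$ be the largest radius of this interval with $\theta(x_i,r_i)\geq\frac32$. Since $M_i\to\S^n$ without loss of volume, we have $r_i\to0$. The observation then gives $\limsup\theta(x_i,r_i)\leq1$, a contradiction.

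For (ii), let $\rho(x_i)=0$ and $r_i\leq\eps_i$. The observation now applies to every sequence of radii tending to $0$. Suppose that the limit of $(M_i-x_i)/r_i$ is not a hyperplane through $0$. Then $\theta(x_i,sr_i)\to0$ for some $s>0$. Since $\theta(x_i,0^+)=1$, there is a least $s_i>0$ with $\theta(x_i,s_i)\leq\frac12$, and $s_i\to0$. The limit of $(M_i-x_i)/s_i$ charges every ball centred at $0$, so it is a hyperplane through $0$. Then $\theta(x_i,s_i)\to1$, which is absurd. Hence the limit of $(M_i-x_i)/r_i$ is a hyperplane through $0$. By \eqref{point}, Lemma \ref{flat} applies, and (ii) holds for $i$ large.

For (iii), let $r=\rho(x)>0$. By (i) and H\"older's inequality,
$$\eps\,r^{n-1}\leq Cr^{n-\frac np}\Bigl(\int_{M(x,r)}|\Bo|^p\Bigr)^{\frac1p}\quad\mbox{and}\quad\int_{M(x,5r)}(1+f^p)\leq Cr^n+Cr^{n-p}\|f\|_n^p\leq Cr^{n-p}.$$
So $\int_{M(x,5r)}(1+f^p)\leq C\eps^{-p}\int_{M(x,r)}|\Bo|^p$. Vitali's covering lemma and \eqref{point} give the result.
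\end{proof}

\subsection{Oscillation of the mean curvature}

On a graph, the Codazzi equation and the Calder\'on--Zygmund inequality control the oscillation of $\H$ by $\Bo$ \cite{Pe}. We need a version in measure, which tolerates a small part that is not a graph. If $M$ is $\eta$-flat at $(x,r)$, let $T(x,r)$ be the part of $M$ which the similarity maps into $\{|y'|\leq\frac32,\ 1\leq|y_{n+1}|\leq\frac32\}$. It lies in $M(x,3r)$ and has volume at most $\eta r^n$.

\begin{lemma}\label{osc}
For any $\gamma>0$ there is $L(n,\gamma)$ with the following property. Assume that $M$ is $\eta$-flat at $(x,r)$ with $\eta\leq\gamma/2$. Let $\lambda\in\R$ and
$$a=a(x,r)=r^{-n}\Bigl(\int_{M(x,3r)}|\Bo|+\int_{T(x,r)}|\H-\lambda|\Bigr).$$
Then there is $b=b(x,r)\in\R$ such that $\Vol\{y\in M(x,r):|\H-b|>La\}\leq\gamma r^n$.
\end{lemma}

\begin{proof}
We can assume that the similarity is the identity. Let $w=\H-\lambda$, and let $\psi(y')$ be smooth with support in $\{|y'|<\frac32\}$. Given $j\leq n$, choose $l\leq n$ different from $j$, and let $I$ be the remaining $n-2$ indices. Stokes' formula gives
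$$\int_Md(\chi\psi)\wedge d(\nu_l-\lambda y_l)\wedge dy_I=0,$$
and we have $|d(\nu_l-\lambda y_l)-w\,dy_l|\leq|\Bo|$. The term containing $\psi\,d\chi$ is supported in $T(0,1)$. So \eqref{push} gives $|\int\tilde w\,\partial_j\psi|\leq Ca\|\nabla\psi\|_\infty$. By the Hahn--Banach theorem, $\partial_j\tilde w=\sum_l\partial_l\mu_{jl}$ on $\{|y'|<\frac32\}$, for some measures $\mu_{jl}$ on this ball of mass at most $Ca$.

Mollify $\tilde w$ and the $\mu_{jl}$ at a small scale, and set $Q=\sum_{j,l}\partial_j\partial_l\Delta^{-1}\mu_{jl}$ on $\R^n$. By the weak $(1,1)$ Calder\'on--Zygmund inequality, $\{|Q|>t\}$ has measure at most $Ca/t$. The function $\tilde w-Q$ is harmonic on $\{|y'|<\frac54\}$. On $\{|y'|\leq1\}$, its gradient is therefore equal to its convolution with a fixed radial bump function. This is a sum of convolutions of the $\mu_{jl}$ with bounded functions, so it is at most $Ca$. Hence, for some constant $b'$ and all large $L$, the set $\{|y'|\leq1:|\tilde w-b'|>La\}$ has measure at most $C/L$. This estimate persists when the scale of mollification tends to $0$.

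On $\Gamma$ we have $w(y)=\tilde w(y')$ and $\nu_{n+1}\geq\frac12$. With $b=b'+\lambda$, the volume to be estimated is thus at most $2C/L+\eta$.
\end{proof}

\subsection{Proof of Theorem \ref{One}}

We normalize $v_M=\sigma_n$. By \eqref{point}, we have $\|\B\|_p\leq C(1+\|\Bo\|_p)$. So if the theorem is false, there is a sequence $M=M_i$ with $\|\Bo\|_p\to0$ along which $\inf_\lambda\|\H-\lambda\|_p/\|\Bo\|_p\to\infty$. By Lemma \ref{top}, we can assume that $M_i\to\S^n$.

We fix $q=\frac{1+p}2$. We then choose, in this order, a small $\gamma(n,p)$, the constant $L$ of Lemma \ref{osc}, a small $\eta(n,p,\gamma)$, and the constant $\eps$ of Lemma \ref{decomp}. These do not depend on $i$, which is taken large. By Lemma \ref{decomp}, $\Vol(M\setminus G)\to0$, and $\theta(x,r)\geq\frac34$ for $x\in G$ and $r\leq\eps$. Hence $d_H(G,\S^n)\to0$.

Pick $x_0\in G$, let $\lambda$ be a median of $\H$ on $M(x_0,\eps)$, and set $u=|\H-\lambda|$ and $E_t=\{u>t\}$. Since $\|\H\|_1\leq C$, we have $|\lambda|\leq C$. So Lemma \ref{decomp} (iii) gives
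\begin{equation}\label{thin}
\int_{M\setminus G}u^p\leq C\|\Bo\|_p^p.
\end{equation}

\step{Estimate at the scale $\eps$}
Let $x\in G$. The set $T(x,\eps)$ stays at distance at least $\eps/8$ from $\S^n$. Otherwise, the part of $M$ which corresponds to $Z\setminus\Gamma$ would contain $M(z,\eps/8)$ for some $z\in\S^n$, and this set has volume at least $c(n)\eps^n>\eta\eps^n$. Hence $\Vol T(x,\eps)\to0$ uniformly in $x$, and
$$La(x,\eps)\leq\alpha:=C\|\Bo\|_p+o(1)\|u\|_p.$$
As $\gamma$ is small and $\lambda$ is a median, Lemma \ref{osc} gives $|b(x_0,\eps)-\lambda|\leq\alpha$. If $x,x'\in G$ and $|x-x'|\leq\eps/2$, then $M(x,\eps)\cap M(x',\eps)$ contains $M(x,\eps/2)$, whose volume exceeds $2\gamma\eps^n$. So $|b(x,\eps)-b(x',\eps)|\leq2\alpha$. Any point of $G$ is reached from $x_0$ in at most $C/\eps$ such steps. We infer that, for some $t_0\leq C\alpha$,
\begin{equation}\label{start}
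\Vol\bigl(E_{t_0}\cap D(x,\eps)\bigr)\leq\gamma\eps^n\qquad\mbox{for all }x\in G.
\end{equation}

\step{Estimate at the smaller scales}
We use a good-$\lambda$ argument for oscillations in measure, in the spirit of \cite{St}. Let $\mathcal M$ be the centred maximal operator of the volume measure of $M$ over Euclidean balls. By Besicovitch's theorem, its norm on $L^s$ is at most $C(n,s)$ for $s>1$. For $x\in G$ and $r\leq\eps$, Lemma \ref{decomp} (i) and H\"older's inequality give
$$La(x,r)\leq\Lambda(x):=C(n)L\Bigl(\mathcal M|\Bo|+\eta^{1-\frac1q}(\mathcal Mu^q)^{\frac1q}\Bigr)(x),$$
and we have $\|\Lambda\|_p\leq C(n,p)L\bigl(\|\Bo\|_p+\eta^{1-\frac1q}\|u\|_p\bigr)$.

Let $t>t_0$, and let $x\in E_{3t}\cap G$ satisfy $\Lambda(x)\leq t$. The ratio $\Vol(E_t\cap D(x,r))/\omega_nr^n$ tends to $1$ as $r\to0$. By \eqref{start}, it is less than $\frac12$ on $[\eps/5,\eps]$. Let $r<\eps/5$ be the largest radius in $(0,\eps]$ for which it is at least $\frac12$. Then $M(x,5r)\setminus E_t$ has volume at least $\frac14\omega_n(5r)^n>\gamma(5r)^n$. By Lemma \ref{osc}, it contains a point where $|\H-b(x,5r)|\leq t$, and so $|b(x,5r)-\lambda|\leq2t$. By the same lemma,
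$$\Vol\bigl(E_{3t}\cap D(x,5r)\bigr)\leq\gamma(5r)^n\leq C(n)\gamma\,\Vol\bigl(E_t\cap D(x,r)\bigr).$$
Vitali's lemma now gives $\Vol(E_{3t}\cap G)\leq C(n)\gamma\,\Vol E_t+\Vol\{\Lambda>t\}$. We multiply by $pt^{p-1}$ and integrate, to get
$$3^{-p}\int_Gu^p\leq\sigma_nt_0^p+C(n)\gamma\|u\|_p^p+\|\Lambda\|_p^p.$$
Together with \eqref{thin}, this gives
$$\|u\|_p^p\leq C\|\Bo\|_p^p+\Bigl(C(n,p)\bigl(\gamma+L^p\eta^{p-\frac pq}\bigr)+o(1)\Bigr)\|u\|_p^p.$$
By the choice of $\gamma$ and $\eta$, the last coefficient is at most $\frac12$ for $i$ large. So $\|u\|_p\leq C\|\Bo\|_p$, a contradiction. \qed

\section{Proof of Theorem \ref{Haus}}\label{shaus}

In this section we set $\eps=\|\Bo\|_p$. By \eqref{point} and Topping's inequality, ${\rm Diam}\,M\leq C$. So we can assume that $\eps$ is positive and small. Theorem \ref{One} gives $\lambda$ with $\|\B-\lambda\,\Id\|_p\leq C\eps$. The Michael--Simon inequality and \eqref{point} give $c\leq\|\H\|_1\leq C$, so that $c\leq|\lambda|\leq C$.

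\step{Isoperimetric inequality above a small volume}
Let $v_0=(C_0\eps)^{\frac{np}{n-p}}$, with $C_0$ large. We claim that any smooth domain $W\subset M$ of volume $v$ satisfies
\begin{equation}\label{isop}
v^{1-\frac1n}\leq C\,\Vol\partial W\qquad\mbox{if }v_0\leq v\leq\sigma_n/2.
\end{equation}
The Michael--Simon inequality gives $v^{1-\frac1n}\leq C(\Vol\partial W+v+\eps v^{1-\frac1p})$. This proves \eqref{isop} when $v_0\leq v\leq c_0$, for a small constant $c_0$.

If the claim fails in the remaining range, there are $W_i\subset M_i$ with $\eps_i\to0$, $\Vol\partial W_i\to0$ and $c_0\leq\Vol W_i\leq\sigma_n/2$. By Lemma \ref{top} and Allard's theorem, we can assume that $W_i$ converges to a Borel set $W\subset\S^n$ of multiplicity one, with the same volume bounds. The first variation formula gives, in the limit, $|\int_W{\rm div}_{\S^n}\xi|\leq C\int_W|\xi|$ for all smooth fields $\xi$. So the indicator function of $W$ has a bounded gradient on $\S^n$. It is then constant, which is absurd.

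\step{Estimate outside a set of volume $v_0$}
Let $w$ be a smooth function on $M$ with median $0$. Truncate $w_+$ at the least level $t\geq0$ such that $\Vol\{w>t\}\leq v_0$. Inequality \eqref{isop} applies to almost all the non-trivial superlevel sets of the truncated function $\hat w$. The coarea formula gives $\int\hat w^p\leq C\int|d(\hat w^p)|$, and so $\|\hat w\|_p\leq C\|dw\|_p$. We treat $w_-$ in the same way, and get
$$\|w\|_p\leq C\|dw\|_p+2v_0^{1/p}\|w\|_\infty.$$
We apply this to the components of $\nu-\lambda y$, minus their medians. Their oscillation is bounded and $d(\nu-\lambda y)=\B-\lambda\,\Id$. So, after a translation of $M$, we have $\|\nu-\lambda y\|_p\leq C\eps$, and $|y|\leq C$ on $M$.

Let $\phi=\lambda^2|y|^2-1=\langle\lambda y-\nu,\lambda y+\nu\rangle$. With $\Delta={\rm div}\nabla$, we have
$$\Delta\phi=2n\lambda^2\bigl(1-\H\langle y,\nu\rangle\bigr)=2n\lambda^2\bigl(\langle\nu-\lambda y,\nu\rangle+(\lambda-\H)\langle y,\nu\rangle\bigr).$$
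Hence $\|\phi\|_p+\|\Delta\phi\|_p\leq C\eps$. Set $v(t)=\Vol\{|\phi|>t\}$, so that $v(t)\leq\sigma_n/2$ for $t\geq C\eps$. We argue as in \cite{Ta}. At a regular value $t\geq C\eps$ with $v(t)\geq v_0$, Inequality \eqref{isop} and the Cauchy--Schwarz inequality give
$$c\,v^{2-\frac2n}\leq-v'\int_{\{|\phi|=t\}}|d\phi|\leq-v'\int_{\{|\phi|>t\}}|\Delta\phi|\leq-C\eps\,v'\,v^{1-\frac1p}.$$
Our assumptions imply $p>n/2$. So the non-increasing function $v^{\frac2n-\frac1p}$ has derivative at most $-c/\eps$ at these values. Hence $v(C_1\eps)\leq v_0$ for some constant $C_1$.

\step{End of the proof}
Below the volume $v_0$ this iteration stops, and we use Lemma \ref{trees} with $A=\{|\phi|\leq C_1\eps\}$. Since $p\geq n-1$, H\"older's inequality gives
$$d_H(A,M)\leq C\bigl(v_0^{\frac1n}+v_0+\eps^{n-1}v_0^{1-\frac{n-1}p}\bigr)\leq C\eps^{\frac p{n-p}}\leq C\eps.$$
So $M$ lies within $C\eps$ of $S=\{|\lambda y|=1\}$. Moreover $\|\lambda\langle y,\nu\rangle-1\|_1\leq C\eps$, so the integral $\int_M\langle y,\nu\rangle|y|^{-n-1}$ is not zero. The radial projection of $M$ on $S$ then has non-zero degree, and is onto. Hence $d_H(M,S)\leq C\eps$. \qed

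\section{Proof of Theorem \ref{Many}}\label{smany}

We can assume that $M$ is not a round sphere. We set $k=2$ if $p=2$. Otherwise, $k$ is the integer with $k<p\leq k+1$. In both cases, $2\leq k\leq n-1$.

\subsection{Estimates on the plane sections}

\begin{lemma}\label{low}
Let $\Sigma$ be a hypersurface of $\R^{k+1}$ of volume $\sigma_k$. Set $\eps=\|\Bo_\Sigma\|_p$, and let $\kappa$ be the mean value of $\H_\Sigma$. Then $\|\B_\Sigma\|_p\leq C(1+\eps)$.

If moreover $\eps\leq\eps_0(p)$, then $\|\B_\Sigma-\kappa\,\Id\|_p\leq C\eps$ and $c\leq|\kappa|\leq C$, and, up to a translation, there is a diffeomorphism $\psi:\S^k\to\Sigma$ with $|\psi(z)-z|\leq C\eps$ which is $(1+C\eps)$-bi-Lipschitz for the induced metrics.
\end{lemma}

\begin{proof}
For $p=2$, the first bound follows from the Gauss--Bonnet formula. The estimate of $\inf_\lambda\|\B_\Sigma-\lambda\,\Id\|_2$ and the map $\psi$ are given by \cite{DM1,DM2} (see also \cite{LS}). There, $\psi$ is conformal and $C\eps$-close to the identity in $W^{2,2}$, and its conformal factor is uniformly $C\eps$-close to $1$. For $p>k$, the same two facts are given by \cite[Theorem 1.3 and Proposition 2.5]{DG2}, with constants depending on a bound for $\|\B_\Sigma\|_p$. There, $\psi(z)=e^{w(z)}z$ with $\|w\|_{W^{2,p}}\leq C\eps$. In both cases the optimal $\lambda$ can be replaced by $\kappa$, at the cost of a constant factor. We have $|\kappa|\geq c$ because the Gauss map is onto, which gives $\|\B_\Sigma\|_p\geq c$.

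It remains to prove the first bound for $p>k$. We drop the index $\Sigma$. We count critical points as in \cite{CL,SX}, with distance functions in place of height functions. A point $y$ is critical for $\frac12|y-a|^2$ when $a=y-t\nu$ for some $t$. The Hessian is then $\Id-t\B$, and the map $(y,t)\mapsto y-t\nu$ has Jacobian $|\det(\Id-t\B)|$. Let $m_j(a)$ be the number of critical points of index $j$ with $|t|<R$. For almost every $a$, the Morse inequalities give $m_k\leq m_{k-1}+b_k$, where $b_k$ is the top Betti number of $\Sigma\cap\{|y-a|<R\}$. As $\Sigma$ is connected, $b_k=0$ unless this set is all of $\Sigma$. Hence
$$\int m_k\,da\leq\int m_{k-1}\,da+CR^{k+1}{\bf 1}_{\{R>r_\Sigma\}}.$$
If $\kappa_{\min}\geq4/R$, $R/2<|t|<R$ and $t$ has the sign of $\H$, then the index is $k$ and the Jacobian is at least $(R\kappa_{\min}/4)^k$. If the index is $k-1$, then $1/t$ lies between two principal curvatures. In that case $|\B|>1/R$ and the Jacobian is at most $(2R|\Bo|)^k$. With $s=1/R$, the area formula gives
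$$\int_{\{\kappa_{\min}\geq4s\}}\kappa_{\min}^k\leq C\int_{\{|\B|>s\}}|\Bo|^k+C\,{\bf 1}_{\{s<1/r_\Sigma\}}.$$
We multiply by $s^{p-k-1}$, integrate and use \eqref{point}. We get $\|\B\|_p^p\leq C\|\B\|_p^{p-k}\eps^k+Cr_\Sigma^{k-p}$. Finally, Minkowski's formula gives
\begin{equation}\label{Mink}
\Vol\Sigma\leq r_\Sigma\int_\Sigma|\H_\Sigma|,
\end{equation}
so that $r_\Sigma^{-1}\leq C\|\B\|_p$. Hence $\|\B\|_p^k\leq C(1+\eps^k)$.
\end{proof}

Let $P$ be a linear subspace of dimension $k+1$, and $dP$ the invariant probability measure on such subspaces. Let $\pi_P$ be the orthogonal projection on $P$ and $\beta=|\pi_P\nu|$. The projection of $M$ on $P^\perp$ has Jacobian $\beta$, so that
\begin{equation}\label{coarea}
\int_M\beta w=\int_{P^\perp}\Bigl(\int_{M\cap(z+P)}w\Bigr)dz.
\end{equation}
By Sard's theorem and \eqref{coarea}, the plane $x+P$ is transverse to $M$ for almost every pair $(x,P)$ with $x\in M$.

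Let $\Sigma$ be a component of a transverse section. We define $\varrho$ by $\Vol\Sigma=\sigma_k\varrho^k$. We write $[w]$ for the $L^p$ norm of $w$ with respect to the normalized volume of $\Sigma$, and we set $g=|\Bo|/\beta$. The unit normal of $\Sigma$ is $\pi_P\nu/\beta$, and $\B_\Sigma$ is the restriction of the bilinear form $\B/\beta$ to $T\Sigma$. For $X\in T\Sigma\subset P$, the vectors $\B X$ and $\Bo X$ have the same component in $P^\perp$. Since $\beta^2=1-|\pi_{P^\perp}\nu|^2$, we obtain on $\Sigma$
\begin{equation}\label{section}
|\Bo_\Sigma|\leq g,\qquad|\H-\beta\H_\Sigma|\leq g,\qquad|d\beta|\leq g.
\end{equation}
We call $\Sigma$ \emph{round} if $\sigma_k^{1/p}\varrho\,[g]\leq\eps_0$. We now define a function $e=e(\cdot,P)$ on $\Sigma$ which satisfies
\begin{equation}\label{e}
[e]\leq C[g].
\end{equation}

If $\Sigma$ is not round, we set $e=|\B|+r_M^{-1}$. Lemma \ref{low} gives $[\B_\Sigma]\leq C(\varrho^{-1}+[g])\leq C[g]$. So \eqref{e} follows from \eqref{section}, \eqref{Mink} and $r_\Sigma\leq r_M$.

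If $\Sigma$ is round, a bar denotes the mean value on $\Sigma$. We set $\kappa=\bar\H_\Sigma$, $\lambda_\Sigma=\kappa\bar\beta$, $Y=\nu-\lambda_\Sigma y$ and
$$e=[g]+|\B-\lambda_\Sigma\Id|+\varrho^{-1}\bigl(|\beta-\bar\beta|+|Y-\bar Y|\bigr).$$
Lemma \ref{low} gives $c\leq\varrho|\kappa|\leq C$, $c\varrho\leq r_\Sigma\leq C\varrho$, $[\H_\Sigma-\kappa]\leq C[g]$, and the Poincar\'e inequality $[w-\bar w]\leq C\varrho[dw]$. With \eqref{section}, we get successively $[\beta-\bar\beta]\leq C\varrho[g]$, $[\B-\lambda_\Sigma\Id]\leq C[g]$ and $[Y-\bar Y]\leq C\varrho[g]$. This is \eqref{e}.

Finally, we set
$$F(x)=\Bigl(\int\beta\,e(x,P)^p\,dP\Bigr)^{1/p}+|\Bo(x)|+v_M^{-1/p}\|\Bo\|_p,$$
with $F=+\infty$ on the null set of points $x$ at which $e(x,\cdot)$ is not defined almost everywhere. The last term only serves to bound $F$ from below. At a given point, the set of $P$ with $\beta\leq s$ has measure at most $Cs^{k+1}$. As $p<k+2$, we get $\int\beta^{1-p}dP\leq C$. So \eqref{coarea} and \eqref{e} give
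\begin{equation}\label{F}
\int_MF^p\leq C\int_M|\Bo|^p\Bigl(1+\int\beta^{1-p}dP\Bigr)\leq C\int_M|\Bo|^p.
\end{equation}

\subsection{Detection of a bubble}

If $\H(x)\neq0$, let $S_x=\bigl(\H(x),\,x-\nu(x)/\H(x)\bigr)$ be the mean curvature sphere at $x$. We set $U(S,t)=\{y\in M:\dev(y,S)\leq t\}$. The next lemma is the alternative which replaces Lemma \ref{decomp}. At each point, either $F$ controls the curvature or $M$ contains a bubble modelled on $S_x$.

\begin{lemma}\label{bubble}
There are positive constants $L_0$ and $\tau_0$, depending on $n$, $p$ and $\delta$, such that if $F(x)\leq t|\H(x)|$ and $t\leq\tau_0$, then $U(S_x,L_0t)$ $\delta$-covers $S_x$.
\end{lemma}

\begin{proof}
Otherwise, there are $x_i\in M_i$ and $t_i\leq i^{-2}$ with $F(x_i)\leq t_i|\H(x_i)|$, such that $U_i=U(S_{x_i},it_i)$ does not $\delta$-cover $S_{x_i}$. The statement is invariant under similarities and under the change of $\nu$ into $-\nu$. So we can assume that $\H(x_i)=1$ and that $x_i=\nu(x_i)=x$ is a fixed unit vector. Then $S_{x_i}=\S^n$, and $\beta(x)$ does not depend on $i$. Up to a subsequence, $e_i(x,P)=o(it_i)$ for almost every $P$. Note that $it_i\to0$.

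Fix such a $P$, with $\beta(x)>0$. Let $\Sigma_i$ be the component of $x$ in $M_i\cap(x+P)$. For $i$ large we have $e_i(x)<1\leq|\B(x)|$, so $\Sigma_i$ is round and $|\lambda_{\Sigma_i}-1|\leq e_i(x)$. As $\bar\beta\leq1$, we get $|\kappa_i|\geq\frac12$, and so $\varrho_i\leq C$. Then $\bar\beta\to\beta(x)$, so $\kappa_i$ is bounded and $\varrho_i$ stays away from $0$. We also have $|\bar Y|\leq|Y(x)|+\varrho_ie_i(x)\leq Ce_i(x)$. Hence
$$\dev(y,\S^n)\leq C\bigl(e_i(y)+e_i(x)\bigr)\qquad\mbox{for }y\in\Sigma_i.$$
By \eqref{e}, $[e_i]\leq C[g]\leq Ce_i(x)=o(it_i)$. So $\Vol(\Sigma_i\setminus U_i)\to0$. Since $\varrho_i[g]\to0$, Lemma \ref{low} shows that any limit of the volume measures of the $\Sigma_i$ is that of a round $k$-sphere of $x+P$. This sphere is contained in $\S^n$. Therefore the volume measure of $\Sigma_i\cap U_i$ converges to that of $\S^n\cap(x+P)$.

We now use a formula of Blaschke--Petkantschin type. If $w\geq0$ is a Borel function on a hypersurface $M$ which vanishes where $\langle y-x,\nu\rangle=0$, then
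\begin{equation}\label{BP}
\int_Mw=\frac{\sigma_n}{\sigma_k}\int\Bigl(\int_{M\cap(x+P)}w\,\frac{|y-x|^{n-k}}\beta\Bigr)dP.
\end{equation}
Indeed, the radial projection from $x$ has Jacobian $|\langle y-x,\nu\rangle||y-x|^{-n-1}$ on $M$, and $\beta^{-1}|\langle y-x,\nu\rangle||y-x|^{-k-1}$ on the section. Moreover, the uniform probability on $\S^n$ is the average of those on the spheres $\S^n\cap P$.

Let $\phi\geq0$ be continuous and zero near $x$. On $U_i$, $\nu-y$ tends uniformly to $0$. So \eqref{BP} applies to $w=\phi{\bf 1}_{U_i}$ for $i$ large, and $\beta-|\pi_Py|\to0$ on $U_i$. Fatou's lemma and Formula \eqref{BP} for $\S^n$ give $\liminf\int_{U_i}\phi\geq\int_{\S^n}\phi$. It follows that $\liminf\Vol(U_i\cap D_i)\geq\Vol(\S^n\cap D)$ for any convergent sequence of balls $D_i\to D$ centred on $\S^n$ with radii in $[\delta,3]$. Larger radii need not be considered. So $U_i$ $\delta$-covers $\S^n$ for $i$ large, a contradiction.
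\end{proof}

\subsection{Proof of Theorem \ref{Many}}

We view an oriented sphere $(\lambda,c)$ as the point $(c,1/|\lambda|)$ of the upper half-space, and let $d$ be the hyperbolic distance. Spheres of opposite orientations are at infinite distance. If $S=(\lambda,c)$ and $S_y=(\H,c_y)$, then
$$|\B-\lambda\,\Id|^2=|\Bo|^2+n(\H-\lambda)^2,\qquad\nu-\lambda(y-c)=(1-\lambda/\H)\nu+\lambda(c-c_y).$$
Hence $\dev(y,S)$ and $d(S_y,S)+|\Bo(y)|/|\H(y)|$ are within a factor $C(n)$ of each other, as soon as one of them is less than $c(n)$.

Let $\tau\leq\tau_0$ be small, and set $t=F/|\H|\in(0,+\infty]$ and $M'=\{t\leq\tau\}$. There is $L=C(n)L_0$ such that $d(S_y,S_x)\leq Lt(x)$ whenever $x\in M'$ and $y\in U(S_x,L_0t(x))$.

We choose points $x_1,x_2,\dots$ inductively, and write $S_j=S_{x_j}=(\lambda_j,c_j)$ and $t_j=t(x_j)$. The candidates at step $j$ are the points $x\in M'$ such that $d(S_x,S_l)>2L(t(x)+t_l)$ for all $l<j$. We take for $x_j$ a candidate at which $t$ is at most twice its infimum over the candidates. The sets $U_j=U(S_j,L_0t_j)$ are disjoint. By Lemma \ref{bubble}, each has volume at least $\frac12\sigma_n\|\H\|_\infty^{-n}$. So the process stops after $N<\infty$ steps.

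For $y\in M'$, let $l$ be the first index with $d(S_y,S_l)\leq2L(t(y)+t_l)$. Then $y$ was a candidate at step $l$, so that $t_l\leq2t(y)$ and
\begin{equation}\label{near}
d(S_y,S_l)\leq6Lt(y).
\end{equation}
We put each $y\in M'\cup\bigcup_jU_j$ in $\Omega_j$, where $j$ is the least index which minimizes $d(S_y,S_j)$. The rest of $M$ is $\Omega_0$. If $y\in U_j$ and $l\neq j$, then $d(S_y,S_l)>Lt_j\geq d(S_y,S_j)$. So $U_j\subset\Omega_j$, and $\Omega_j$ $\delta$-covers $S_j$.

Let $y\in\Omega_j$ with $j\geq1$. If $y\in M'$, we use \eqref{near} and $|\Bo|\leq F$. If not, then $y\in U_j$ and $t_j\leq\tau<t(y)$. In both cases,
$$\dev(y,S_j)\leq C\min\bigl(t(y),\tau\bigr),$$
with $C$ independent of $\tau$. We fix $\tau$ so small that this is at most $\delta$. Then $\Omega_j$ is a $\delta$-bubble. On it, $|\lambda_j|\leq2|\H|$, and so $|\lambda_j|\,\dev(\cdot,S_j)\leq CF$.

On $\Omega_0$ we have $F>\tau|\H|$, and so $|\B|\leq CF$. We claim that $r_M^{-1}\leq CF$ there too. At any point $x$ with $F(x)<\infty$, there is $P$ such that $\beta(x)\geq c$ and $e(x,P)\leq CF(x)$. Suppose that $r_MF(x)$ is small. Then $e(x,P)<r_M^{-1}$, so the component $\Sigma$ of $x$ is round, and $\varrho\leq Cr_M$. It follows that $\bar\beta\geq\beta(x)-\varrho\,e(x,P)\geq c$, then $|\lambda_\Sigma|\geq c/r_M$, and then $|\H(x)|\geq c/r_M$. Hence $x\in M'$, which proves the claim.

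The integrands of Theorem \ref{Many} are thus bounded by $CF^p$, and \eqref{F} ends the proof. \qed

\begin{proof}[Proof of Corollary \ref{ManyHaus}]
We normalize $r_M=1$. Theorem \ref{Many} gives $\Vol\Omega_0+\int_{\Omega_0}|\H|^{n-1}\leq C\eps$. For $\eps$ small, Topping's inequality shows that $\Omega_0\neq M$. Let $A$ be the closure of $\bigcup_{j\geq1}\Omega_j$. By Lemma \ref{trees}, $d_H(A,M)\leq C\eps^{1/n}\leq\delta$. We also have $d_H(\Omega_j,S_j)\leq\delta/|\lambda_j|$. Since $\delta\leq\frac12$ and $r_M=1$, this forces $1/|\lambda_j|\leq2$, and so $d_H(A,\cup_jS_j)\leq2\delta$.
\end{proof}

\section{Proof of Theorem \ref{Ex}}\label{sex}

We follow the gluing construction of \cite[Section 5]{AG}, keeping track of the sign of the curvatures. The volumes below converge to a positive limit, so they can be normalized at the end.

\step{Flattening of a sphere}
Near one of its points, a sphere is the graph of a convex radial function $u(r)$. Let $\zeta$ be smooth and non-decreasing, equal to $0$ on $[0,3]$ and to $1$ on $[4,\infty)$. We replace $u'$ by $\zeta(r/\eps)u'$, leaving $u$ unchanged for $r\geq4\eps$. The result is a convex hypersurface with uniformly bounded curvature. It contains a flat disc of radius $3\eps$ and satisfies $\int|\Bo|^p=O(\eps^n)$.

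\step{Two spheres joined by a neck}
Fix a smooth convex curve of the half-plane $\{(r,z):r\geq1\}$ which is symmetric in $z$, coincides with $\{z=\pm1\}$ for $r\geq2$, and coincides with $\{r=1\}$ near $z=0$. Let $\mathcal N$ be the part in $\{r\leq3\}$ of the hypersurface of revolution that it generates. The curvatures of its meridians and of its parallels have non-positive product, so $\B$ is nowhere definite on $\mathcal N$.

We flatten two spheres of radii $1$ and $2$, put their flat discs face to face at distance $2\eps$, and replace these discs by $\eps\mathcal N$. We get a hypersurface with $K^+=2$ and $\int|\Bo|^p=O(\eps^{n-p})$. Its mean curvature takes each of the values $1$ and $\frac12$ on a set of volume bounded from below. This proves 1).

\step{A sphere with a tube}
We flatten the unit sphere and replace the flat disc by one half of $\eps\mathcal N$, pointing outwards. We continue it by the cylinder $\eps\S^{n-1}\times[0,1]$, and close the cylinder by a fixed smooth convex cap scaled by $\eps$. The Gauss image of the cap is a hemisphere, so $K^+=\frac32$. We have $\int|\Bo|^p=O(\eps^{n-1-p})$, and the Hausdorff limit is the union of $\S^n$ and a unit segment. This proves 2). \qed

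\end{document}
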